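\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{varremark}[definition]{Remark}
\newenvironment{remark}{\begin{varremark}\em}{\hspace*{\fill}$\bigstar$\end{varremark}}
\newenvironment{proof}{\noindent\textbf{Proof.}\ }{\hspace*{\fill}$\Box$\medskip}
\renewcommand{\labelenumi}{\textit{(\roman{enumi})}}

\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}

\begin{document}

\title{Cofibrancy \`a la Thomason is Undecidable}
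\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a finite poset is cofibrant in Thomason's model structure on $\cat$.
\end{abstract}

\section{Introduction}

Thomason's model structure on $\cat$ \cite{thomason} is transferred from simplicial sets along the adjunction $c\,\Sd^2\dashv \mathrm{Ex}^2N$. Its generating cofibrations are explicit inclusions of finite posets, and all its cofibrant objects are posets. Worytkiewicz, Hess, Parent and Tonks \cite{whpt} proposed the analogous structure on $2$-categories. Ara and Maltsiniotis \cite{am} corrected their proof, and a recent preprint \cite{openai} treats strict $n$-categories for all $n\leq\infty$.

The introduction of \cite{whpt} ends with a question that these existence theorems do not address: how far can the cofibrations and the cofibrant objects be described? This has remained open even for $\cat$. Bruckner and Pegel \cite{bp} showed that several classes of posets are cofibrant, among them all posets with at most five elements. May, Stephan and Zakharevich \cite{msz} showed that finite posets of dimension one are cofibrant, found a poset with six elements that is not, and pointed out the lack of a combinatorial description. For Hurewicz cofibrations between finite posets, seen as finite spaces, there is such a description, together with an algorithm \cite{co}.

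The purpose of this article is to show that the question has no effective answer: {\sl it is undecidable whether a finite poset is Thomason cofibrant.} The reason is that cofibrancy, although defined by a strict lifting property, detects homotopy. To a connected finite $2$-complex $Z$ with a connected subcomplex $Z_0$ we attach an explicit finite poset $P(Z,Z_0)$, and we prove that
\[
\begin{array}{ccl}
Z_0\text{ is a deformation retract of }Z & \Longrightarrow & P(Z,Z_0)\text{ is cofibrant}\\
& \Longrightarrow & \pi_1Z_0\to\pi_1Z\text{ is surjective.}
\end{array}
\]
These two implications suffice to encode the word problem for groups.

Section 2 contains the combinatorial material. We introduce {\sl schemes}, which are coloured graphs presenting posets, and construct $P(Z,Z_0)$ from four tilings of $Z$. In section 3 we recall Thomason's cells and give a criterion under which the cone on a graph can be lifted along every acyclic fibration. It provides two moves on schemes that preserve the existence of lifts.

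Section 4 proves the two implications. The second comes from a homotopical obstruction: a cofibrant poset is weakly equivalent to its poset of {\sl spindles}. Like the counterexample of \cite{msz}, this is established one cell at a time. For the first implication we use the moves to refine the tilings arbitrarily, and then follow a deformation of $Z$ in small steps, as in simplicial approximation.

The last section deduces undecidability. The obstruction also applies to cofibrant $n$-categories, but we prove undecidability only for $n=1$.

\section{Graphs, Schemes and Tilings}

\subsection{Posets and Graphs}

Maps of posets are monotone and are ordered pointwise. We write $W_\bot$ for the poset $W$ with a new least element $\bot$.

\begin{definition}
Let $a:W\to X$ be a map of posets. The poset $X\cup_aW_\bot$ is the disjoint union of $X$ and $W_\bot$, with the additional relations $x\leq w$ for those $x\in X$ and $w\in W$ that satisfy $x\leq a(w)$.
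\end{definition}

A {\em graph} is a finite set with a {\em reflexive} symmetric relation $\sim$, called adjacency. The set $N[v]$ of neighbours of $v$ thus contains $v$. We write $\Cl(G)$ for the poset of nonempty cliques of $G$, ordered by inclusion, and identify $\bot\in\Cl(G)_\bot$ with the empty clique.

\begin{definition}
A {\em join} in a graph is a pair $(U,V)$ of nonempty sets of vertices such that $u\sim v$ for all $u\in U$ and $v\in V$. A {\em centre} of the join is a vertex adjacent to every vertex of $U\cup V$. A nonempty set $F$ of vertices is {\em coconnected} if it is connected in the complementary graph.
\end{definition}

\subsection{Schemes}

\begin{definition}
A {\em scheme} is a graph $\Gamma$ in which each vertex has one of the colours $\x,\y,\bb,\cc$. The colours $\x,\y$ are {\em visible} and the colours $\bb,\cc$ are {\em hidden}. Some visible vertices, all of the same colour, may be marked {\em late}, and some hidden vertices may be marked {\em inert}. The scheme is {\em plain} if no vertex is marked.

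A {\em cluster} is a nonempty clique of one of the following two kinds.
\begin{enumerate}
\item A {\em pure} cluster consists of vertices of a single visible colour.
\item A {\em mixed} cluster contains vertices of both visible colours and a hidden vertex. If it contains a late vertex, it is required to contain a hidden vertex that is not inert.
\end{enumerate}
The clusters, ordered by inclusion, form the poset $\PP(\Gamma)$.
\end{definition}

Marked vertices will occur only in the proof of proposition \ref{refine}. A visible vertex is {\em regular} if it is late, or if no vertex of its colour is late. For a visible vertex $v$, let $\Lk(v)$ be the poset of clusters strictly containing $\{v\}$. Let $G_v$ be the graph with vertex set $\Lk(v)$ in which two clusters are adjacent when their union is a clique.

\begin{lemma}\label{link}
Let $v$ be a visible vertex of a scheme $\Gamma$.
\begin{enumerate}
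\item $\PP(\Gamma)=\PP(\Gamma-v)\cup_a\Lk(v)_\bot$ for a map $a$.
\item If $v$ is regular, then $\Lk(v)$ is a retract of $\Cl(G_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Identify $\bot$ with $\{v\}$. For $\sigma\in\Lk(v)$ there is a largest cluster $a(\sigma)$ contained in $\sigma-v$. It is $\sigma-v$ if this set has both visible colours, and the set of visible vertices of $\sigma-v$ otherwise.

(ii) Send $\sigma$ to $\{\tau\in\Lk(v)\mid\tau\subseteq\sigma\}$, and send a clique of $G_v$ to the union of its members. We must check that this union is a cluster. It is pure if all members are pure. Otherwise it has both visible colours and a hidden vertex. Suppose that it also has a late vertex. If $v$ is late, every mixed member contains a late vertex. If not, the member containing the late vertex is mixed, by regularity. In either case some member has a hidden vertex that is not inert.
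\end{proof}

\subsection{Tilings}

For $n\geq3$ let $\alpha_n$ be the alternating word of length $n$ in $\x,\y$ that ends with $\y$, and put
\[
w_n=\bb\bb\cc\cc\;(\x\y\bb\cc)^5\;\bb\;\alpha_n\;(\x\y\bb\cc)^5\;\cc\cc\bb\bb .
\]
Place the letters of $w_n$, in order, at distinct points of $(0,1)$. For each colour $k$, the letters $k$ cut $[0,1]$ into closed intervals, called the {\em $k$-intervals}. All the letters together cut it into {\em gaps}. A $k$-interval has no letter $k$ in its interior, so it meets at most two of the ten displayed blocks $\x\y\bb\cc$. Therefore
\begin{equation}\label{short}
\text{no four intervals, of whatever colours, cover }[0,1].
\end{equation}

Consider a box $R=\prod R_i\subseteq[0,1]^N$ in which no $R_i$ is all of $[0,1]$. There is a smallest face $\kappa(R)$ of the cube that meets $R$. Its $i$th factor is $\{0\}$ if $0\in R_i$, is $\{1\}$ if $1\in R_i$, and is $[0,1]$ otherwise. The box meets a subcomplex of the cube if and only if that subcomplex contains $\kappa(R)$.

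\begin{definition}
Let $Z_0\subseteq Z$ be subcomplexes of $[0,1]^N$ and let $\mathbf n=(n_1,\dots,n_N)$, with all $n_i\geq 3$. A {\em $k$-tile} is a box that meets $Z$ and whose $i$th factor is a $k$-interval of $w_{n_i}$ for each $i$. Its {\em support} is its intersection with $Z$. The plain scheme $\Gamma_{\mathbf n}(Z,Z_0)$ has
\begin{enumerate}
\item one vertex for each tile of visible colour;
\item one {\em neutral} vertex for each tile of hidden colour that meets $Z_0$;
\item two {\em signed} vertices, of signs $+$ and $-$, for every other tile of hidden colour.
\end{enumerate}
Two vertices are adjacent if their supports meet, unless they have the same colour and opposite signs. We put
\[ P(Z,Z_0)=\PP\big(\Gamma_{(3,\dots,3)}(Z,Z_0)\big). \]
\end{definition}

The scheme does not depend on the positions chosen for the letters, and it can be computed from $(Z,Z_0)$ and $\mathbf n$. We use the same letter for a vertex $v$ and its box $\prod v_i$, and we write $|v|$ for the support. Supports are connected, since $|v|$ deforms linearly onto $v\cap\kappa(v)$.

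\begin{remark}\label{neutral}
A visible interval that meets the first or last interval of a hidden colour contains $0$ or $1$, respectively. Hence a visible vertex $v$ adjacent to a neutral vertex $u$ satisfies $\kappa(v)\subseteq\kappa(u)\subseteq Z_0$.
\end{remark}

\begin{lemma}\label{transversal}
Let $H_0\subseteq H$ be subcomplexes of a cube with $\dim H\leq1$, and let $T=\Gamma_{\mathbf n}(H,H_0)$.
\begin{enumerate}
\item Let $s\in T$ and let $k$ be a visible colour. The vertices of colour $k$ in $N[s]$ can be ordered so that each is adjacent to at most one of its predecessors.
\item Let $F\subseteq T$ and let $N(F)$ be the set of vertices adjacent to all of $F$. If $F$ and $N(F)$ both contain a vertex of colour $k$, then $N(F)$ contains a vertex of colour $k$ adjacent to all of $N(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vertices of colour $k$ span a subdivision of the graph $H$. A cycle in it contains the tiles at both ends of some edge of $H$. By (\ref{short}) these cannot both be adjacent to $s$. So the vertices in question span a forest.

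(ii) We first show that there is no induced $4$-cycle $u,v,u',v'$ in which $u$ and $v$ have the same colour $k$. The union of the four supports would be connected, and by (\ref{short}) it would contain no whole edge of $H$. So it would be a tree. If two subtrees of a tree are disjoint, any two subtrees meeting both of them intersect. Hence one of the two non-adjacent pairs has the same colour and opposite signs. By symmetry we may assume that this pair is $u,u'$.

Then $v$ is neutral. Since the signed $k$-tile $u$ meets the neutral $k$-tile $v$, the tile $v$ contains a vertex of $H_0$, and $|u|$ is the second $k$-interval along an edge that starts at this vertex and is not in $H_0$. This interval is bounded by two consecutive letters $kk$. A tile of another colour that meets $|u|$ therefore contains $|u|$ and meets $|v|$. Now $|v'|$ meets $|u|$ but not $|v|$. So $v'$ has colour $k$ and lies over the third $k$-interval of that edge. It is thus signed, and cannot be adjacent to both $u$ and $u'$. This is a contradiction.

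Now take $u\in F$ and $v\in N(F)$ of colour $k$. If $u\in N(F)$, then $u$ is as required. Otherwise choose $u'\in F$ not adjacent to $u$. A vertex $v'\in N(F)$ not adjacent to $v$ would give an induced cycle $u,v,u',v'$. So $v$ is as required.
\end{proof}

\section{Model Category Theory}

\subsection{Thomason's Cells}

Let $S_n$ be the poset of nonempty chains of proper nonempty subsets of $\{0,\dots,n\}$, ordered by inclusion. Thomason's structure is cofibrantly generated \cite{thomason}, with generating cofibrations $c\,\Sd^2\partial\Delta[n]\to c\,\Sd^2\Delta[n]$. These are the inclusions
\[ S_n\longrightarrow S_n\cup_{\id}(S_n)_\bot\qquad(n\geq0). \]
A functor out of $X\cup_aW_\bot$ amounts to functors $f$ on $X$ and $g$ on $W_\bot$ with a natural transformation $fa\Rightarrow g|_W$. So the pushout of a generating cofibration along a map of posets $a:S_n\to X$ is $X\cup_a(S_n)_\bot$.

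A {\em cell complex} is a poset built from $\varnothing$ by a possibly transfinite sequence of these pushouts. The cofibrant objects are the retracts of cell complexes. By the small object argument, every poset $P$ admits an acyclic fibration $\pi:E\to P$ from a cell complex. Call a map $X\to P$ {\em liftable} if it factors through $\pi$. Then $P$ is cofibrant if and only if $\id_P$ is liftable. Any map to $P$ that factors through a cofibrant poset, or through a liftable map, is liftable.

\subsection{Fillable Posets}

\begin{definition}
A poset $W$ is {\em fillable} if the following holds for every acyclic fibration of posets $\pi:E\to P$. Given $\ell:W\to E$ and $\chi:W_\bot\to P$ with $\pi\ell\leq\chi|_W$, there is $\lambda:W_\bot\to E$ with $\pi\lambda=\chi$ and $\ell\leq\lambda|_W$.
\end{definition}

Each $S_n$ is fillable, and so is every retract of a fillable poset. If $W$ is fillable, a map $X\cup_aW_\bot\to P$ is liftable as soon as its restriction to $X$ is.

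For the next three lemmas, fix an acyclic fibration of posets $\pi:E\to P$, a graph $G$ and a map $\chi:\Cl(G)_\bot\to P$. For sets of vertices $F\subseteq S\subseteq G$, let $G(S,F)$ be the graph induced on $S$, enlarged by a new vertex $h_q$ for each $q\in F$. The vertex $h_q$ is adjacent to all vertices, old and new, except $q$.

\begin{definition}
A map $\ell:\Cl(G(S,F))\to E$ is {\em subordinate} if $\pi\ell(\sigma)\leq\chi(\sigma\cap G)$ for all $\sigma$. A {\em cone} on $\ell$ is a map $\lambda:\Cl(G(S,F))_\bot\to E$ with $\pi\lambda(\sigma)=\chi(\sigma\cap G)$ for all $\sigma$, and $\ell(\sigma)\leq\lambda(\sigma)$ for $\sigma\neq\bot$. The pair $(S,F)$ is {\em good} if every subordinate map has a cone.
\end{definition}

\begin{lemma}\label{step}
Let $q\in S-F$. If $(S-q,F)$ and $(S,F\cup\{q\})$ are good, so is $(S,F)$.
\end{lemma}

\begin{proof}
Let $\ell$ be subordinate on $G(S,F)$ and let $\lambda$ be a cone on its restriction to $G(S-q,F)$. The formula $\ell(\sigma\cup\{h_q\})=\lambda(\sigma)$ extends $\ell$ to a subordinate map on $G(S,F\cup\{q\})$. A cone on this extension restricts to a cone on $\ell$.
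\end{proof}

The clique complex of $G(F,F)$ is known in combinatorics as a Bier ball. The next lemma cones it off with a single cell.

\begin{lemma}\label{base}
The pair $(S,F)$ is good in each of the following cases:
\begin{enumerate}
\item $S=F$ is coconnected;
\item $S=F\cup\{\mu\}$, where $\mu\notin F$ is adjacent to all of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each component of the complement of the graph induced on $F$, choose a walk that traverses every edge. If the component is a single vertex, the walk is that vertex. In case (i) let $q_1,\dots,q_n$ be the one walk. In case (ii) let it be the sequence consisting of $\mu$ and then of all the walks, each followed by $\mu$.

For $1\leq i\leq n$ consider the following $i$-element subsets of $\{0,\dots,n\}$:
\[ m_i=\{0,\dots,i-1\},\qquad e_i=\{0,\dots,i-2\}\cup\{i\}. \]
The only incomparable pairs among them are $\{e_i,m_i\}$ and $\{e_i,e_{i+1}\}$. For $q\in F$ put
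\[ g(q)=\{e_i\mid q_i=q\},\qquad g(h_q)=\{m_i\mid q_i=q\}, \]
and in case (ii) put $g(\mu)=\{m_i\mid q_i=\mu\}$. These are disjoint nonempty chains, and $g(u)\cup g(v)$ is a chain exactly when $u\sim v$. Taking unions gives a map $g:\Cl(G(S,F))\to S_n$.

To a proper nonempty subset $A\subset\{0,\dots,n\}$ with $i$ elements, assign a vertex
\[
\theta(A)=\begin{cases}
\mu&\text{if }q_i=\mu,\\
h_{q_i}&\text{if }q_i\in F\text{ and }A\neq e_i,\\
h_{q_j}&\text{if }q_i\in F,\ A=e_i\text{ and }q_j\in F\text{ for a chosen }j\in\{i-1,i+1\},\\
q_i&\text{if }q_i\in F,\ A=e_i\text{ and there is no such }j.
\end{cases}
\]
In the last case $g(q_i)=\{A\}$. Whenever $\theta(A)=h_q$, some member of $g(q)$ is incomparable with $A$. It follows that
\[ a(s)=\{u\mid g(u)\subseteq s\}\cup\{\theta(A)\mid A\in s\} \]
is a nonempty clique for every $s\in S_n$. The map $a$ is monotone and satisfies
\[ \sigma\subseteq ag(\sigma),\qquad ag(\sigma)\cap G=\sigma\cap G. \]
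Extend $a$ and $g$ by $\bot\mapsto\bot$. Let $\ell$ be subordinate. Since $S_n$ is fillable, there is $\lambda':(S_n)_\bot\to E$ above $\ell a$ with $\pi\lambda'(s)=\chi(a(s)\cap G)$. Then $\lambda'g$ is a cone on $\ell$.
\end{proof}

\begin{lemma}\label{apex}
If some $\mu\in S-F$ is adjacent to all of $S$, then $(S,F)$ is good.
\end{lemma}

\begin{proof}
Use induction on $|S-F|$. Apply lemma \ref{base}(ii) if $S-F=\{\mu\}$, and lemma \ref{step} with some $q\neq\mu$ otherwise.
\end{proof}

\begin{proposition}\label{criterion}
Let $G$ be a graph with a vertex $\nu$ such that every join in $G$ has a centre in $N[\nu]$. Then $\Cl(G)$ is fillable.
\end{proposition}

\begin{proof}
We must show that $(G,\varnothing)$ is good for all $\pi$ and $\chi$. We first claim that $(S,F)$ is good whenever $F$ is coconnected, $F\not\subseteq N[\nu]$, and $S$ contains every vertex of $N[\nu]$ that is adjacent to all of $F$.

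Argue by induction on $|S-F|$. The case $S=F$ is lemma \ref{base}(i). If some $q\in S-F$ is not adjacent to all of $F$, then $(S-q,F)$ and $(S,F\cup\{q\})$ both satisfy the hypotheses of the claim, and lemma \ref{step} applies. Otherwise $(F,S-F)$ is a join. It has a centre $\mu\in N[\nu]$, and $\mu\in S$ by hypothesis. If $\mu$ belonged to the coconnected set $F$, we would have $F=\{\mu\}\subseteq N[\nu]$. So $\mu\notin F$, and lemma \ref{apex} proves the claim.

Now $(S,\varnothing)$ is good for every $S\supseteq N[\nu]$, by induction on $|S|$. For $S=N[\nu]$ this is lemma \ref{apex}. Otherwise take $z\in S-N[\nu]$. The pair $(S-z,\varnothing)$ is good by induction and $(S,\{z\})$ is good by the claim, so lemma \ref{step} applies.
\end{proof}

\subsection{Two Moves}

\begin{proposition}\label{homotopy}
Let $\Gamma$ be a plain scheme and let $\chi\leq\chi':\PP(\Gamma)\to P$. Then $\chi$ is liftable if and only if $\chi'$ is.
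\end{proposition}

\begin{proof}
Form $\Gamma'$ by replacing each visible vertex by two adjacent twins, of its colour and with its adjacencies. Let $\rho:\PP(\Gamma')\to\PP(\Gamma)$ be the folding map. The poset $\PP(\Gamma')$ contains two disjoint down-closed copies of $\PP(\Gamma)$. Define $\psi$ to be $\chi\rho$ on the first copy and $\chi'\rho$ everywhere else. This map is monotone, and it restricts to $\chi$ and $\chi'$ on the two copies.

The scheme $\Gamma'$ is obtained from either copy of $\Gamma$ by adding twins one at a time. When the twin $v$ of $v_0$ is added, $\{v,v_0\}$ is adjacent to every vertex of $G_v$. So $\Lk(v)$ is fillable, by proposition \ref{criterion} and lemma \ref{link}. Hence $\psi$ is liftable as soon as one of $\chi,\chi'$ is.
\end{proof}

\begin{definition}\label{removable}
Let $v$ be a regular vertex of a scheme and let $z\neq v$ be a neighbour of $v$. The edge $vz$ is {\em removable at $v$} if the following holds. Let $(\mathcal U,\mathcal V)$ be a join in $G_v$, put $U=\bigcup\mathcal U$ and $V=\bigcup\mathcal V$, and suppose that $z\in U$. Then there is $\mu\in\Lk(v)$ with $z\notin\mu$, all of whose vertices are adjacent to all of $U\cup V$.
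\end{definition}

\begin{proposition}\label{edge}
Let $vz$ be removable at $v$ in $\Gamma$, and let $\Gamma^-$ be $\Gamma$ without this edge. A map $\chi:\PP(\Gamma)\to P$ is liftable if its restriction to $\PP(\Gamma^-)$ is.
\end{proposition}

\begin{proof}
Form $\Gamma^+$ by adding a vertex $v_0$, with the colour and marking of $v$, adjacent to $N[v]-z$. Replacing $v_0$ by $v$ defines a retraction $\rho:\PP(\Gamma^+)\to\PP(\Gamma)$, and it identifies $\Gamma^+-v$ with $\Gamma^-$. So $\chi\rho$ is liftable on $\PP(\Gamma^+-v)$. By lemma \ref{link}, it suffices to verify the hypothesis of proposition \ref{criterion} for the graph $G_v$ of $\Gamma^+$ and the vertex $\nu=\{v,v_0\}$.

Here $N[\nu]$ consists of the clusters not containing $z$. A join inside $N[\nu]$ has centre $\nu$. For any other join $(\mathcal U,\mathcal V)$ we may assume $z\in U$, and then $v_0\notin V$. Delete $v_0$ from the members of $\mathcal U$, discarding $\{v\}$ if it arises. Definition \ref{removable} applies to the resulting join and gives a cluster $\mu\in N[\nu]$. Its vertices are adjacent to $v_0$, so it is a centre of $(\mathcal U,\mathcal V)$.
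\end{proof}

\section{Cofibrancy and Homotopy}

\subsection{Spindles}

\begin{definition}
A {\em spindle} in a poset $Q$ is a tuple $(x,y,b^+,b^-,c^+,c^-)$ such that $x$ and $y$ lie below each of the other four entries, and $\{b^s,c^t\}$ has an upper bound for all signs $s,t$. The spindles form a full subposet $\Theta(Q)$ of $Q^6$.
\end{definition}

The construction $\Theta$ is a functor, and the diagonal $Q\to\Theta(Q)$ is natural.

\begin{theorem}\label{spindle}
If $Q$ is cofibrant, the diagonal $Q\to\Theta(Q)$ is a weak equivalence.
\end{theorem}

\begin{proof}
The conclusion holds for $\varnothing$ and is stable under retracts and directed unions. So assume it for $Q$, and let $Q'=Q\cup_aS_\bot$ with $S=S_n$.

The conclusion holds for $S$ and for $S_\bot$. Indeed, with $j=x\cup y$, a spindle there satisfies
\[ (x,y,b^+,b^-,c^+,c^-)\ \geq\ (x,y,j,j,j,j)\ \leq\ (j,j,j,j,j,j). \]
It also holds for $Q'-\bot$, because $a$ defines a retraction $r$ of this poset onto $Q$ with $r\leq\id$, and then $\Theta(r)\leq\id$.

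Let $\Theta'\subseteq\Theta(Q')$ consist of the spindles with $(x,y)\neq(\bot,\bot)$. We claim that the inclusions
\[ \Theta(Q'-\bot)\subseteq\Theta',\qquad\Theta(S)\subseteq\Theta'\cap\Theta(S_\bot) \]
are weak equivalences. By Quillen's Theorem A \cite{quillen}, it suffices to show that for each $d\in\Theta'$ the poset $M_d$ of elements of $\Theta(Q'-\bot)$ above $d$ has contractible nerve; note that $M_d\subseteq\Theta(S)$ when $d\in\Theta(S_\bot)$. If $d\in\Theta(Q'-\bot)$, it is least in $M_d$. So by symmetry we may assume that $x=\bot$ and $y\neq\bot$.

Then $b^\pm$ and $c^\pm$ are nonempty chains, and each member of $\mathcal B=b^+\cup b^-$ is comparable with each member of $\mathcal C=c^+\cup c^-$. Let $D$ be the poset of proper nonempty subsets of $\{0,\dots,n\}$ that are comparable with all members of $\mathcal B\cup\mathcal C$. Taking the first entry maps $M_d$ to the poset of nonempty chains in $D$. This map has the left adjoint
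\[ s\longmapsto(s,\ y,\ s\cup b^+,\ s\cup b^-,\ s\cup c^+,\ s\cup c^-). \]
So it remains to see that the nerve of $D$ is contractible. Take a minimal member of $\mathcal B\cup\mathcal C$, say in $\mathcal B$. It is contained in every member of $\mathcal C$, so $m=\bigcap\mathcal C$ is a proper nonempty subset, contained in each member of $\mathcal C$. A set comparable with all members of $\mathcal C$ either contains one of them or is contained in all of them, and is therefore comparable with $m$. Hence $m\in D$, and $m$ is comparable with every element of $D$. This proves the claim.

Finally, $Q'=(Q'-\bot)\cup S_\bot$ and $\Theta(Q')=\Theta'\cup\Theta(S_\bot)$ are unions of two up-closed subsets, so their nerves are the corresponding pushouts along monomorphisms. The diagonal is a weak equivalence on both pieces and on their intersection. The gluing lemma completes the proof.
\end{proof}

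\begin{remark}
Put two incomparable elements $x,y$ below the poset of vertices and edges of the $4$-cycle $b^+,c^+,b^-,c^-$. This gives a connected poset with ten elements in which the evident spindle is comparable with no other. So this poset is not cofibrant. One may picture $P(Z,Z_0)$ as a family of copies of it over $Z$, degenerating over $Z_0$.
\end{remark}

\subsection{The Obstruction}

For the rest of section 4, let $Z_0\subseteq Z$ be nonempty connected subcomplexes of $[0,1]^N$ with $\dim Z\leq2$. We write $P=P(Z,Z_0)$ and $\Gamma_{\mathbf n}=\Gamma_{\mathbf n}(Z,Z_0)$.

\begin{proposition}\label{lower}
If $P$ is cofibrant, then $\pi_1Z_0\to\pi_1Z$ is surjective.
\end{proposition}

\begin{proof}
For $d\in\Theta(P)$, let $\kappa(d)$ be the intersection of the faces $\kappa(v)$ over all vertices $v$ occurring in the six clusters of $d$. These vertices have a common neighbour, namely any vertex of the first cluster. By (\ref{short}), $\kappa(d)$ is a nonempty face of $Z$. It decreases as $d$ increases, and it lies in $Z_0$ if a neutral vertex occurs in $d$.

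Call $d=(x,y,b^\pm,c^\pm)$ {\em standard} if no neutral vertex occurs in it, $x$ and $y$ are pure of colours $\x$ and $\y$, each $b^s$ contains a $\bb$-vertex of sign $s$, and each $c^t$ contains a $\cc$-vertex of sign $t$.

Let $d\leq\bar d$, and suppose that no neutral vertex occurs in $\bar d$. We claim that if one of the two spindles is standard, so is the other. In either case $\bar b^s$ and $\bar c^t$ contain vertices of the prescribed colours and signs. Since every $\bar b^s\cup\bar c^t$ is a clique, all hidden vertices of $\bar b^s$ have colour $\bb$ and sign $s$, and similarly for $\bar c^t$. So $\bar x$ and $\bar y$ have no hidden vertices. They are pure, of the same colours as $x$ and $y$, hence of colours $\x$ and $\y$. Thus $b^s$ and $c^t$ are mixed and contain hidden vertices, necessarily of the prescribed kinds. This proves the claim.

Let $D=Z\cup_{Z_0}Z$. Define $k(d)$ to be the face $\kappa(d)$ of the second copy of $Z$ if $d$ is standard, and of the first copy otherwise. By the claim, $k$ is an order-reversing map from $\Theta(P)$ to the face poset of $D$. It sends the diagonal into the first copy.

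For a point $z\in Z$ define a spindle $o(z)$, using only vertices whose support contains $z$. The clusters $x$ and $y$ consist of all such vertices of colours $\x$ and $\y$. The cluster $b^s$ consists of $x\cup y$ and of the $\bb$-vertices that are neutral or have sign $s$. The cluster $c^t$ is defined likewise. Either $o(z)$ is standard or a neutral vertex occurs in it. So $k(o(z))$ always lies in the second copy.

As $z$ runs along an edge of $Z$, the spindle $o(z)$ is constant inside each gap, and its value at a letter lies above the values on both sides. This gives a zigzag in $\Theta(P)$. Its image under $k$ is first the initial vertex of the edge, then the edge, and then its final vertex.

Fix a vertex $z_0$ of $Z_0$ and let $\sigma_0$ be the cluster of the four tiles containing it. Then $o(z_0)$ lies below the diagonal spindle of $\sigma_0$, and $k$ sends both to $z_0$. Therefore the image of $k_*:\pi_1\Theta(P)\to\pi_1(D,z_0)$, based at this diagonal spindle, contains the classes of all loops in the second copy. By theorem \ref{spindle} it contains only classes of loops in the first copy.

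By van Kampen's theorem $\pi_1D=G*_HG$, where $G=\pi_1Z$ and $H$ is the image of $\pi_1Z_0$. The two factors of an amalgam intersect in $H$. Hence $H=G$.
\end{proof}

\subsection{Refinement}

Deleting the first letter of $\alpha_{n+1}$ turns $w_{n+1}$ into $w_n$ and merges two intervals. If $\mathbf n'$ is obtained from $\mathbf n$ by adding $1$ to one entry, this gives a {\em collapse} $\varphi:\PP(\Gamma_{\mathbf n'})\to\PP(\Gamma_{\mathbf n})$.

\begin{proposition}\label{refine}
Let $\chi:\PP(\Gamma_{\mathbf n})\to P$. If $\chi\varphi$ is liftable, so is $\chi$.
\end{proposition}

\begin{proof}
We may assume that the first entry is increased. We treat the case where the new letter is $\x$; for the other case, exchange $\x$ and $\y$ below. The longer word has five consecutive letters $\bb\,\x\,\y\,\x\,\y$, at points $\beta<\xi<\eta<\xi'<\eta'$, and the letter at $\xi$ is the new one. We name the nearby intervals as follows:
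\[
\begin{array}{llll}
\x:& X_0=[\,\cdot\,,\xi],& X_1=[\xi,\xi'],& X_2=[\xi',\,\cdot\,],\\
\y:& Y_0=[\,\cdot\,,\eta],& Y_1=[\eta,\eta'],& Y_2=[\eta',\,\cdot\,],\\
\bb:& B_0=[\,\cdot\,,\beta],& B_1=[\beta,\,\cdot\,].
\end{array}
\]
Let $C$ be the $\cc$-interval containing the five points, and put $C'=C\cap[\eta,1]$. The collapse merges $X_0$ and $X_1$.

The part of $(Z,Z_0)$ over $(0,1)$ in the first coordinate is $(0,1)\times(H,H_0)$, where $\dim H\leq1$. Let $T=\Gamma_{(n_2,\dots,n_N)}(H,H_0)$. A vertex of $\Gamma_{\mathbf n'}$ whose first interval $I$ avoids $0$ and $1$ is a pair $(I,t)$, with $t\in T$ of the colour of $I$. We say that it lies {\em over} $I$. For such vertices,
\[ (I,t)\sim(J,s)\iff I\cap J\neq\varnothing\text{ and }t\sim s. \]
This applies to every vertex whose first interval meets $X_0$, $Y_0$, $B_1$ or $C$.

\medskip\noindent{\em The intermediate schemes.}
Form $\Delta_0$ from $\Gamma_{\mathbf n'}$ by adding a $\cc$-vertex $(C',t)$ for each $\cc$-vertex $t\in T$, with adjacency given by the same rule. Mark the vertices over $C$ as inert. Mark as late the $\y$-vertices whose first interval is contained in $[\eta,1]$. Then add the following edges, one at a time.

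\begin{itemize}
\item[(A)] For each vertex $z=(X_0,t)$ in turn, join $z$ to the vertices $v=(Y_1,s)$ with $s\in N[t]$. Take the $s$ in the order given by lemma \ref{transversal}(i).
\item[(B)] Afterwards, for each vertex $z=(J,s)$ with $J\in\{C',X_2\}$ in turn, join $z$ to the vertices $v=(X_0,t)$ with $t\in N[s]$. Take the $t$ in the order given by lemma \ref{transversal}(i).
\end{itemize}

Call the result $\Delta_1$. In it, $(X_0,t)\sim(J,s)$ exactly when $t\sim s$ and $J$ meets $X_0\cup X_1$. At every stage $\Delta$, the collapse and the assignment $(C',t)\mapsto(C,t)$ define a map $\psi:\PP(\Delta)\to\PP(\Gamma_{\mathbf n})$. For $\Delta_0$ this map factors through $\varphi$, so $\chi\psi$ is liftable on $\PP(\Delta_0)$.

For $\Delta_1$ the map $\psi$ has a section. Given a cluster $\sigma$, replace each $(X_0\cup X_1,t)$ by $(X_0,t)$. If $\sigma$ has a late vertex, also add $(C',t)$ for each $(C,t)\in\sigma$. The result is a clique, because an interval meeting both $C$ and $[\eta,1]$ meets $C'$. It is a cluster of $\Delta_1$, and it depends monotonically on $\sigma$.

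By proposition \ref{edge}, it now suffices to show that each edge $vz$ is removable at $v$ in the scheme obtained just after adding it. In both (A) and (B) the vertex $v$ is regular. Let $\mathcal U,\mathcal V,U,V$ be as in definition \ref{removable}, so that $V\subseteq N[v]\cap N[z]$. Let $F\subseteq T$ be the projection of $U$. The projection of $V$ is contained in $N(F)$. We have to find $\mu$.

\medskip\noindent{\em Edges of type} (A). Here $v=(Y_1,s)$ and $z=(X_0,t)$. The neighbours of $v$ lie over $X_0,X_1,X_2,Y_0,Y_1,Y_2,B_1,C,C'$. Those that are also neighbours of $z$ lie over $X_0,X_1,Y_0,Y_1,B_1,C$.

If $U$ has no vertex over $X_2$ or $Y_2$, take $\mu=\{v,(Y_0,s)\}$. Otherwise $V$ has no vertex over $X_0$ or $Y_0$. So $V$ lies over the intervals $X_1,Y_1,B_1,C$, all of which contain $\eta$.

Suppose that all clusters in $\mathcal V$ are pure. A vertex of $V-v$ then has the form $(Y_1,s')$ and is adjacent to $z$. So $s'$ is a predecessor of $s$ adjacent to $s$, and there is at most one such vertex. Thus $\mathcal V$ has a single member, which we take as $\mu$.

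Suppose that $\mathcal V$ has a mixed member. This member has a vertex over $X_1$ and, since $v$ is late, a vertex over $B_1$. A member of $\mathcal U$ containing $z$ is mixed and lies in $N[v]\cap N[z]$, so it too has a vertex over $B_1$. Hence $F$ and $N(F)$ both contain the colours $\x$ and $\bb$. Lemma \ref{transversal}(ii) gives vertices $t_1,t_2\in N(F)$ of these colours that are adjacent to all of $N(F)$. Take
\[ \mu=\{v,\ (X_1,t_1),\ (B_1,t_2)\}. \]
Its vertices are adjacent to all of $V$. No added edge has an end over $X_1$ or $B_1$, and $V$ has vertices over both. So the first interval of each vertex of $U$ meets $X_1$ and $B_1$, and the vertices of $\mu$ are adjacent to all of $U$ as well.

\medskip\noindent{\em Edges of type} (B). Here $v=(X_0,t)$ and $z=(J,s)$, with $J\subseteq[\eta,1]$. Call a neighbour of $v$ {\em left} if its first interval misses $X_1$. That interval then lies in $[0,\beta]$. No added edge has a left end, so no left vertex is adjacent to $z$, and $V$ has no left vertex.

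If $U$ has no left vertex either, take $\mu=\{v,(X_1,t)\}$. Otherwise let $u\in U$ be left. The vertices of $V$ are adjacent to $u$ and $z$. So they lie over the intervals $X_0,Y_0,B_1,C$, all of which contain $\beta$.

If all clusters in $\mathcal V$ are pure, a vertex of $V-v$ has the form $(X_0,t')$, where $t'$ is a predecessor of $t$ adjacent to $t$. As before, $\mathcal V$ has a single member, which we take as $\mu$.

Suppose that $\mathcal V$ has a mixed member. It has a vertex over $Y_0$ and a hidden vertex over some $I\in\{B_1,C\}$. Since $Y_0$ misses $X_2$, we have $J=C'$. So $z$ has colour $\cc$, and a member of $\mathcal U$ containing $z$ is mixed and has a $\y$-vertex. If $I=B_1$, the first interval of $u$ meets $B_1$, so it is $B_0$ and $u$ has colour $\bb$. In all cases $F$ and $N(F)$ both contain the colour $\y$ and the colour of $I$. With $t_1,t_2$ of these colours given by lemma \ref{transversal}(ii), take
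\[ \mu=\{v,\ (Y_0,t_1),\ (I,t_2)\}. \]
This is a cluster, since it has no late vertex. No added edge has an end over $Y_0$ or $I$, so the required adjacencies follow as for type (A).
\end{proof}

\subsection{Deformation}

\begin{proposition}\label{upper}
If $Z_0$ is a deformation retract of $Z$, then $P$ is cofibrant.
\end{proposition}

\begin{proof}
By proposition \ref{refine} it suffices to find one $n$ for which the iterated collapse $\varphi:\PP(\Gamma_{(n,\dots,n)})\to P$ is liftable. By proposition \ref{homotopy} it suffices to connect $\varphi$ to a liftable map by a zigzag of inequalities.

\medskip\noindent{\em Choice of $n$.}
Distances are measured in the maximum norm. Fix the positions of the letters of $w_3$. Choose $\delta>0$ smaller than the lengths of its gaps, the distances between its disjoint intervals, and the distances between disjoint supports in $\Gamma_{(3,\dots,3)}$. For $p\in[0,1]$ let $\tau_k(p)$ be the last $k$-interval of $w_3$ containing $p$. For $z\in Z$ let $\tau_k(z)$ be the tile $\prod\tau_k(z_i)$.

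Let $K$ be the barycentric subdivision of a triangulation $L$ of $Z_0$ of mesh at most $\delta/3$. The face poset of $K$ is the clique poset $\Cl(K)$ of its $1$-skeleton. It equals $c\,\Sd^2L$, so it is cofibrant. For $z\in Z_0$ let $\omega(z)$ be a vertex of $K$ at which $z$ has its largest barycentric coordinate. Then $|\omega(z)-z|\leq\delta/3$. By compactness there is a positive $\delta'\leq\delta/3$ such that $\omega(z)\sim\omega(z')$ whenever $|z-z'|\leq\delta'$.

Let $f_t:Z\to Z$ be a homotopy with $f_0=\id$, $f_1(Z)\subseteq Z_0$ and $f_t(Z_0)\subseteq Z_0$. Choose a positive $\varepsilon\leq\delta/2$ such that
\[ |z-z'|\leq2\varepsilon\ \text{ and }\ |t-t'|\leq\varepsilon\quad\Longrightarrow\quad|f_t(z)-f_{t'}(z')|\leq\delta'. \]
For $n$ large we can place the letters of $w_n$ so that those before $\alpha_n$ lie in $(0,\varepsilon)$, those after $\alpha_n$ lie in $(1-\varepsilon,1)$, and every visible interval has length at most $\varepsilon$.

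In each visible interval $J$ choose a point $p_J$, taking $0$ or $1$ when possible. For a visible vertex $v$ put $z_v=(p_{v_1},\dots,p_{v_N})$. This point lies in $v\cap\kappa(v)\subseteq Z$.

\medskip\noindent{\em Spreading out the collapse.}
A {\em rule} $r$ assigns an interval $r(I,J)$ of $w_3$, of the colour of $I$, to each pair of meeting intervals $I,J$ of $w_n$ with $J$ visible. We require $r(I,J)$ to contain $0$ or $1$ whenever $I$ does, respectively. Two rules $r,r'$ are {\em close} if $r(I,J)$ meets $r'(I',J')$ whenever $I,J,I',J'$ meet pairwise. For a rule close to itself, put
\[ \chi_r(\sigma)=\Big\{\prod_i r(u_i,v_i)\ \Big|\ u,v\in\sigma,\ v\text{ visible}\Big\}, \]
where a tile that needs a sign receives that of $u$.

Let $r,r'$ be close. Two such boxes, coming from $u,u'\in\sigma$, meet in a box $R$ with $\kappa(R)\subseteq\kappa(u\cap u')\subseteq Z$. So they are tiles and their supports meet. Likewise the tile coming from a neutral $u$ is neutral. Hence $\chi_r$ is a map to $P$. Moreover, if $r,r'$ are close to themselves and to each other, the pointwise union of $\chi_r$ and $\chi_{r'}$ is a map to $P$ above both.

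The collapse $\varphi$ is $\chi_{r_0}$, where $r_0(I,J)$ is the interval of $w_3$ into which $I$ is merged. A second rule is $r_1(I,J)=\tau_k(p_J)$, where $k$ is the colour of $I$. It satisfies the condition at the ends, since a visible interval meeting a first or last interval lies in $[0,\varepsilon]$ or $[1-\varepsilon,1]$, respectively. Each of $r_0,r_1$ is close to itself; for $r_1$ this uses $2\varepsilon\leq\delta$.

The intervals of each colour are totally ordered. If two pairs, each consisting of a $k$-interval and a $k'$-interval that meet, are combined by componentwise minimum or maximum, the resulting intervals meet again. For $j\in\{0,1\}$ and $p$ inside a gap of $w_3$, consider the rule
\[ r_{j,p}=\max\big(\min(r_0,r_1),\ \min(r_j,\tau_k(p))\big). \]
It follows that $r_{j,p}$ and $r_{j,p'}$ are close when $p,p'$ lie in equal or consecutive gaps. In the first gap this rule is $\min(r_0,r_1)$, and in the last it is $r_j$. So a zigzag connects $\varphi$ to $\chi_{r_1}$.

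\medskip\noindent{\em Following the homotopy.}
Put
\[ \psi_t(\sigma)=\{\tau_k(f_t(z_v))\mid u,v\in\sigma,\ u\text{ of colour }k,\ v\text{ visible}\}, \]
with the same convention for signs. If $u$ is neutral, then $z_v\in Z_0$ by remark \ref{neutral}, so the corresponding tile is neutral. For $|t-t'|\leq\varepsilon$, all points $f_t(z_v)$ and $f_{t'}(z_v)$ with $v\in\sigma$ are within $\delta'$ of each other. So $\psi_t$, $\psi_{t'}$ and their pointwise union are maps to $P$. Hence a zigzag connects $\psi_0=\chi_{r_1}$ to $\psi_1$.

Finally, put
\[ \psi(\sigma)=\{\tau_{\x}(\omega f_1(z_v))\mid v\in\sigma\text{ visible}\}. \]
This map factors through $\Cl(K)$, so it is liftable. Adjoin to $\psi(\sigma)$ the tiles $\tau_k(f_1(z_v))$ for all four colours $k$ and all visible $v\in\sigma$. The points involved lie in $Z_0$ and within $\delta$ of each other, so we obtain a mixed cluster without signed vertices. This defines a map to $P$ above both $\psi$ and $\psi_1$, and completes the zigzag.
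\end{proof}

\section{Undecidability}

\subsection{Reduction from the Word Problem}

We use the Novikov--Boone theorem in the following form \cite[ch.~12]{rotman}: there is a finitely presented group $G$ to whose word problem the halting problem is many-one reducible. The next lemma is a construction of the familiar Adian--Rabin kind, based on the Baumslag--Solitar relation.

\begin{lemma}\label{groups}
From a word $g$ in the generators of $G$ one can compute nonempty connected subcomplexes $Z_0\subseteq Z$ of a cube, with $\dim Z\leq2$, such that
\begin{enumerate}
\item if $g=1$ in $G$, then $Z_0$ is a deformation retract of $Z$;
\item if $g\neq1$ in $G$, then $\pi_1Z_0\to\pi_1Z$ is not surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_0$ be the presentation complex of $G$. Form $Z$ by attaching a loop $t$, and then a disc along $gtg^{-1}t^{-2}$. If $g=1$, the attaching map is homotopic to $t^{-1}$ in $Z_0\vee S^1$. So the inclusion of $Z_0$ is a homotopy equivalence, which gives (i).

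Otherwise let $m\in\{2,3,\dots,\infty\}$ be the order of $g$. Then $\pi_1Z=G*_{\langle g\rangle}M$, where $M=\mathbb Z[\frac12]\rtimes\mathbb Z$ if $m=\infty$ and $M=\mathbb Z/(2^m-1)\rtimes\mathbb Z/m$ otherwise. Here $g$ generates the second factor and acts by doubling. Since $\langle g\rangle$ is a proper subgroup of $M$, we obtain (ii).

Triangulate the pair, with vertex set $\{1,\dots,N\}$. Replace each simplex $\sigma$ by
\[ \{z\in[0,1]^N\mid z_i=0\text{ for }i\notin\sigma,\ \max_iz_i=1\}. \]
Radial projection shows that this gives a homeomorphic pair of subcomplexes of $[0,1]^N$. All these steps are effective.
\end{proof}

\begin{theorem}\label{main}
No algorithm decides whether a finite poset is cofibrant in Thomason's model structure on $\cat$. More precisely, the set of cofibrant finite posets is recursively enumerable, and the halting problem is many-one reducible to it.
\end{theorem}

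\begin{proof}
Let $(Z,Z_0)$ be the pair attached to $g$ by lemma \ref{groups}. By propositions \ref{lower} and \ref{upper}, the finite poset $P(Z,Z_0)$ is cofibrant if and only if $g=1$ in $G$. It can be computed from $g$, which gives the reduction.

Each cell of a cell complex is attached to finitely many earlier cells. By transfinite induction, every finite subset lies in a finite subcomplex. So a finite poset is cofibrant exactly when it is a retract of a finite cell complex, and these retracts can be enumerated.
\end{proof}

\subsection{Consequences}

\begin{corollary}
It is undecidable whether a functor between finite categories is a Thomason cofibration. Cofibrancy of finite posets is also undecidable in Raptis's model structure on posets \cite{raptis}.
\end{corollary}

\begin{proof}
For the first assertion, consider the functors $\varnothing\to P$. Raptis's structure has the same generating cofibrations as Thomason's and the same cell complexes, hence the same cofibrant objects.
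\end{proof}

\begin{corollary}
There is no computable function $f$ such that every cofibrant poset with $m$ elements is a retract of a cell complex with at most $f(m)$ elements.
\end{corollary}

\begin{proof}
The cell complexes with at most $f(m)$ elements form a finite computable list. Searching it would decide cofibrancy, contrary to theorem \ref{main}.
\end{proof}

\begin{remark}
The left adjoint $\tau$ of the inclusion of $\cat$ into strict $n$-categories sends the generating cofibrations of \cite{whpt,am,openai} to Thomason's. So if an $n$-category $\mathcal A$ is cofibrant, then $\tau\mathcal A$ is a cofibrant poset and theorem \ref{spindle} applies to it. We have no analogue of proposition \ref{refine} for $n\geq2$, and we do not know whether cofibrancy of finite $2$-categories is decidable.
\end{remark}

\end{document}
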